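# Eight Dehn twists: an elementary proof that mapping class groups do not act smoothly on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb and Franks proved that every $C^2$ action on the circle or the interval of the mapping class group of a surface of genus at least 3, with at most one puncture, is trivial. We give a short proof that quotes no theorem from dynamics. The idea is to arrange eight Dehn twists in a cycle and take an endpoint of a longest interval without periodic points. The proof needs only $C^1$ regularity and allows any number of punctures and boundary components.

## 1. Introduction

Let $S$ be a connected oriented surface of finite type. Let $\mathrm{Mod}(S)$ be the group of isotopy classes of orientation-preserving diffeomorphisms of $S$ that fix each puncture and each boundary point. We write $\mathrm{Mod}(g,k)$ when $S$ has genus $g$, has $k$ punctures and has no boundary. Throughout, $M$ is $S^1$ or $[0,1]$.

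**Theorem.** *If $S$ has genus at least $3$, then every homomorphism $\mathrm{Mod}(S)\to\mathrm{Diff}^1(M)$ is trivial.*

This contains the main theorem of Farb and Franks [FF, Theorem 1.2], which is the case of $C^2$ actions of $\mathrm{Mod}(g,0)$ and $\mathrm{Mod}(g,1)$. Neither hypothesis can be dropped. In genus 2 the group maps onto $\mathbb Z/10$, and Nielsen showed that $\mathrm{Mod}(g,1)$ acts faithfully on $S^1$ by homeomorphisms.

### Previous proofs

When there is no boundary and at most one puncture, torsion can be used to treat the interval and the closed surface. The essential case of [FF, Theorem 1.2] is therefore $\mathrm{Mod}(g,1)$ acting on $S^1$. I know of three written approaches to it.

* **Farb and Franks** [FF] treat $C^2$ actions for $g\ge3$. The circle case had been announced by Ghys. Their proof uses Kopell's lemma, Hölder's theorem and Denjoy's theorem, together with a case analysis of intervals of fixed points and a separate argument for the puncture.
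* **Parwani** [P] treats $C^1$ actions, with any punctures and boundary, for $g\ge6$. His argument is short, but it omits genera 3, 4 and 5. It rests on a theorem of Deroin, Kleptsyn and Navas [DKN], proved by probabilistic methods, which supplies an element whose fixed points are all hyperbolic.
* **Mann and Wolff** [MW, Corollary 1.2] treat $C^1$ actions of $\mathrm{Mod}(g,1)$ for $g\geq3$. They first classify the $C^0$ actions, using Euler numbers of orbifold groups, Matsumoto's rigidity theorem and the Lanier–Margalit theorem on normal generators.

The last two proofs both finish with Thurston's stability theorem [T].

### What is new

The new step is Lemma 2, which finds a common fixed point by an elementary extremal argument. It replaces all the tools listed above except Thurston stability, whose short proof is included. The only results quoted in the proof of the Theorem are four textbook facts about mapping class groups, stated in Section 4.

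There are two by-products. First, the Theorem includes surfaces of genus 3, 4 and 5 with boundary or with several punctures, which the statements above do not cover. Second, it implies the theorem of [FF] on $\mathrm{Aut}(F_n)$ for the same range $n\ge6$. Farb and Franks remark that they could not find a single theorem giving both of their results.

Several ingredients are borrowed. Dividing one twist by a commuting twist, to obtain a map with a fixed point, is a device from [FF]. The use of Thurston stability follows [P] and [MW]. The computation in Proposition 4 is a version of the Gorin–Lin theorem [GL] that the braid group $B_6$ has perfect commutator subgroup. Lemmas 1 and 3 are classical, and experts may skip their proofs.

## 2. A common fixed point

Call elements $a_i$ $(i\in\mathbb Z/8)$ of a group a **necklace** if

$$a_ia_{i+1}a_i=a_{i+1}a_ia_{i+1}\quad\text{for all } i,\qquad a_ia_j=a_ja_i\quad\text{for } j\ne i\pm1 .$$

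We use three immediate properties.

* Shifting the indices of a necklace gives a necklace.
* The $a_i$ are all conjugate, since $a_ia_{i+1}$ conjugates $a_i$ to $a_{i+1}$.
* The element $a_0$ commutes with $a_2,\dots,a_6$.

In this section all maps, including conjugating maps, lie in the group $\mathrm{Homeo}_+(S^1)$ of orientation-preserving homeomorphisms of $S^1=\mathbb R/\mathbb Z$.

If $f$ has a fixed point, a **gap** of $f$ is a component of $S^1\setminus\mathrm{Fix}(f)$. A gap is an open arc, and its endpoints (which may coincide) are fixed by $f$. The map $f$ moves all points of a gap in the same direction within that gap, so every periodic point of $f$ is fixed. A map that commutes with $f$ permutes the gaps of $f$. Hence:

> $(*)$ If $g$ commutes with $f$, $J$ is a gap of $f$, and $g(J)$ meets $J$, then $g(J)=J$, and so $g$ fixes the endpoints of $J$.

**Lemma 1.** *If $f$ and $g$ commute and are conjugate, then $f^{-1}g$ has a fixed point.*

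*Proof.* This follows from the additivity of the rotation number on commuting maps. Here is a direct argument.

Lifts of circle maps to $\mathbb R$ are increasing and commute with integer translations. So if a lift $B$ moves every point by at most $N\in\mathbb N$, then so does $A^{-1}BA$, for every lift $A$. Thus, for fixed $B$, the commutator $A^{-1}BAB^{-1}$ moves points by at most $2N$, independently of $A$.

Choose lifts $F$ of $f$ and $G=WFW^{-1}$ of $g$, where $W$ lifts a conjugating map. Since $f$ and $g$ commute, $FGF^{-1}=G+k$ for some integer $k$. Then $G^{-n}FG^nF^{-1}$ is translation by $nk$, so the bound forces $k=0$. Hence $F$ and $G$ commute, and

$$(F^{-1}G)^n=F^{-n}WF^nW^{-1}.$$

The monotone sequence $(F^{-1}G)^n(0)$ is therefore bounded. Its limit is fixed by $F^{-1}G$. ∎

**Lemma 2.** *Let $(a_i)$ be a necklace in $\mathrm{Homeo}_+(S^1)$. After a shift of the indices, there is a point $p$ with*

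$$a_2(p)=a_3(p)=a_4(p)=a_5(p)=a_6(p).$$

*Proof.* Let $j$ range over $\{2,\dots,6\}$. However the indices are shifted, $h_j=a_0^{-1}a_j$ commutes with $a_0$, and it has a fixed point by Lemma 1. We find a point fixed by all five maps $h_j$.

*Case 1: $a_0$ has no periodic point.* Let $p$ be an accumulation point of an orbit of $a_0$. Suppose that $p$ lies in a gap $J$ of some $h_j$. Then $J$ contains two points of the orbit, so $a_0^n(J)$ meets $J$ for some $n\geq1$. By $(*)$, $a_0^n$ has a fixed point, which is a contradiction. So every $h_j$ fixes $p$.

*Case 2: $a_0^q$ has a fixed point for some $q\ge1$.* By conjugacy, each of the eight maps $f_i=a_i^q$ has a fixed point. We claim that, after a shift, $f_0,f_2,\dots,f_6$ have a common fixed point $p$.

This is clear if every $f_i$ is the identity. Otherwise, **let $J$ be a longest arc among all the gaps of all eight maps $f_i$.** It exists because, for each $\varepsilon>0$, only finitely many of these gaps are longer than $\varepsilon$. Shift the indices so that $J$ is a gap of $f_0$, and let $p$ be an endpoint of $J$. Then $f_0(p)=p$, and for each $j$ there are two possibilities.

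* If $f_j$ fixes a point of $J$, then $f_j(p)=p$ by $(*)$.
* If not, $J$ lies in a gap of $f_j$. That gap equals $J$, because $J$ is longest. Again $f_j(p)=p$.

This proves the claim. Now $h_j^q=f_0^{-1}f_j$ fixes $p$. Since $h_j$ has a fixed point, its periodic points are fixed, so $h_j(p)=p$. ∎

## 3. Differentiable necklaces are constant

Differentiability is used only in the next lemma.

**Lemma 3** (Thurston [T]). *Let $K\le\mathrm{Diff}^1_+(M)$ be a finitely generated group that fixes a point and has no nonzero homomorphism to $\mathbb R$. Then $K$ is trivial.*

*Proof.* Suppose not. Since $M$ is connected, some point $z$ fixed by $K$ is a limit of points $x_n$ not fixed by $K$. Work in a coordinate near $z$. The homomorphism $f\mapsto\log f'(z)$ vanishes, so $f'(z)=1$ for all $f\in K$.

Let $X=X^{-1}$ be a finite generating set of $K$, and put

$$\delta_n=\max_{s\in X}|s(x_n)-x_n|>0,\qquad D_n(f)=\frac{f(x_n)-x_n}{\delta_n}.$$

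Pass to a subsequence along which $D_n(s)$ converges for each $s\in X$. For $f,g\in K$, the mean value theorem gives

$$D_n(fg)=D_n(f)+f'(\xi_n)\,D_n(g),$$

where $\xi_n$ lies between $x_n$ and $g(x_n)$. Here $\xi_n\to z$, so $f'(\xi_n)\to1$. By induction on word length, $D(f)=\lim D_n(f)$ exists for every $f\in K$, and $D\colon K\to\mathbb R$ is a homomorphism. But $\max_{s\in X}|D(s)|=1$, a contradiction. ∎

**Proposition 4.** *In every necklace in $\mathrm{Diff}^1_+(M)$, all eight elements are equal.*

*Proof.* We may assume that $a_2,\dots,a_6$ agree at a point $p$. For the circle this is Lemma 2, and for the interval we take $p=0$. Then $p$ is fixed by

$$K=\langle\, a_2^{-1}a_3,\ a_3^{-1}a_4,\ a_4^{-1}a_5,\ a_5^{-1}a_6\,\rangle .$$

This group contains $a_k^{-1}a_l$ for all $k,l\in\{2,\dots,6\}$.

Let $\varphi\colon K\to\mathbb R$ be a homomorphism, and let $2\le i\le5$. Put $k=6$ if $i\le3$, and $k=2$ if $i\ge4$. Then $a_k$ commutes with both $a_i$ and $a_{i+1}$. So the elements $x=a_k^{-1}a_i$ and $y=a_k^{-1}a_{i+1}$ of $K$ satisfy $xyx=yxy$. This gives $\varphi(x)=\varphi(y)$, and hence

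$$\varphi(a_i^{-1}a_{i+1})=\varphi(x^{-1}y)=0 .$$

Thus $\varphi=0$. By Lemma 3, $K$ is trivial, and in particular $a_2=a_3$.

Finally, if $a_i=a_{i+1}$, then $a_{i+2}$ commutes with $a_{i+1}$, and the braid relation gives $a_{i+1}=a_{i+2}$. So all the $a_i$ are equal. ∎

## 4. Proof of the Theorem

A *curve* is a simple closed curve, and $T_c$ is the Dehn twist about $c$. Two curves *cross once* if they meet transversely in exactly one point. We use the following standard facts for $S$ of genus at least 3.

1. Twists about disjoint curves commute. If $c$ and $d$ cross once, then $T_cT_dT_c=T_dT_cT_d$ [FM, Chapter 3].
2. Any ordered pair of curves crossing once is carried to any other such pair by an element of $\mathrm{Mod}(S)$ [FM, §1.3].
3. Twists about nonseparating curves generate $\mathrm{Mod}(S)$. Up to isotopy, any two nonseparating curves are joined by a finite sequence of curves in which consecutive ones cross once [FM, Chapter 4].
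4. $\mathrm{Mod}(S)$ has trivial abelianization. This is a consequence of the lantern relation [FM, §5.1], [K].

**The eight curves.** Mark eight points on the equator of a sphere. They cut the equator into eight arcs. The double cover branched at these points has Euler characteristic $2\cdot2-8=-4$, so it has genus 3. The preimages of the arcs, in cyclic order, are curves $c_i$ $(i\in\mathbb Z/8)$. Consecutive curves cross once, at a branch point, and all other pairs are disjoint.

Delete a small open disc away from these curves. The resulting surface has genus 3 and one boundary component, so it embeds in $S$. By fact 1, the twists $T_{c_i}$ form a necklace in $\mathrm{Mod}(S)$.

**Conclusion.** Let $\rho\colon\mathrm{Mod}(S)\to\mathrm{Diff}^1(M)$ be a homomorphism. By fact 4, its image preserves orientation. Proposition 4 gives $\rho(T_{c_0})=\rho(T_{c_1})$. Conjugating and using fact 2, we get $\rho(T_c)=\rho(T_d)$ whenever $c$ and $d$ cross once. By fact 3, the image of $\rho$ is cyclic. By fact 4, it is trivial. ∎

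## 5. Automorphism groups of free groups

The following corollary contains [FF, Theorem 1.3]. The statement is known: see [P], and see [BV] for a stronger result proved using torsion. The point here is that it follows directly from the Theorem.

**Corollary 5.** *For $n\ge6$, every homomorphism from $\mathrm{Aut}(F_n)$ or $\mathrm{Out}(F_n)$ to $\mathrm{Diff}^1(M)$ has image of order at most $2$. Every homomorphism from these groups to $\mathrm{Diff}^1_+([0,1])$ is trivial.*

*Proof.* It suffices to treat $\mathrm{Aut}(F_n)$. Let $S$ have genus 3, one boundary component and no punctures. With a base point on the boundary, the action on $\pi_1(S)=F_6$ gives a homomorphism

$$\mathrm{Mod}(S)\to\mathrm{Aut}(F_6)\le\mathrm{Aut}(F_n).$$

In a suitable basis, a twist in the first handle acts by $x_1\mapsto x_1x_2$ and fixes the other basis elements. By the Theorem, this automorphism acts trivially on $M$.

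Conjugating it by permutations and inversions of the basis gives all the transvections $x_i\mapsto x_ix_j^{\pm1}$ and $x_i\mapsto x_j^{\pm1}x_i$. By Nielsen's classical theorem, these generate a subgroup of index 2 (see [G]). This proves the first assertion. The second follows because $\mathrm{Diff}^1_+([0,1])$ is torsion-free. ∎

## Appendix. Baumslag–Solitar groups

The abstract of [FF] also announces an unrelated result, [FF, Theorem 1.5]:

*For $n>m\ge1$, the group $\mathrm{BS}(m,n)=\langle a,b\mid ab^ma^{-1}=b^n\rangle$ embeds in $\mathrm{Diff}^\omega_+(\mathbb R)$, and hence, by compactification, in $\mathrm{Homeo}_+(M)$.*

For completeness, here is a shortened form of their ping-pong proof. It uses one explicit map and one inclusion.

*Proof.* For $0<r<1$, put

$$\phi(x)=\int_{1/2}^x\frac{1-r^2}{1-2r\cos2\pi t+r^2}\,dt .$$

The integrand is the Poisson kernel, so $\phi$ is an analytic diffeomorphism of $\mathbb R$ with $\phi(x+1)=\phi(x)+1$. As $r\to1$, the kernel tends to $0$ uniformly on $[\frac1{4m},1-\frac1{4m}]$. Fix $r$ so that $|\phi|<\frac1{4n}$ on this interval.

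Define $a(x)=\frac12+n\phi(x/m)$ and $b(x)=x+1$. Since $a(x+m)=a(x)+n$, this gives an action of $\mathrm{BS}(m,n)$. Put

$$U_{-1}=(-\tfrac14,\tfrac14)+m\mathbb Z,\qquad U_{1}=(\tfrac14,\tfrac34)+n\mathbb Z .$$

By the choice of $r$, we have $a(\mathbb R\setminus U_{-1})\subset U_1$. Equivalently, $a^{-1}(\mathbb R\setminus U_1)\subset U_{-1}$.

Write a nontrivial element as $w=b^{s_k}a^{e_k}\cdots b^{s_1}a^{e_1}b^{s_0}$, with $e_i=\pm1$ and $k$ minimal. If $k=0$, then $w$ is a nonzero translation. Suppose $k\ge1$. For $1\le i<k$, the set $U_{e_i}+s_i$ is disjoint from $U_{-e_{i+1}}$:

* If $e_{i+1}=e_i$, the two sets are disjoint modulo $\mathbb Z$.
* If $e_{i+1}=-e_i$, minimality gives $n\nmid s_i$ when $e_i=1$, and $m\nmid s_i$ when $e_i=-1$.

The point $\frac14+s_0$ lies in neither $U_1$ nor $U_{-1}$. Applying the letters of $w$ in turn therefore gives $w(\frac14)\in U_{e_k}+s_k$. This set does not contain $\frac14$, so $w$ acts nontrivially. ∎
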